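# Realistic Flavor and the Massless Quark Solution to the Strong CP Problem at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalizable $SU(9)$ theory of quark color-flavor unification in which the down-type quarks are massless in perturbation theory, and which reproduces all six quark masses and the full CKM matrix. The instantons that supply the down-type masses are dilute, with $\alpha_9\simeq0.09$. Although CP is not imposed, corrections to $\bar\theta$ obey all-orders selection rules. Those from the unification scale are quadratic in couplings of order $10^{-5}$. Those from the flavor thresholds are proportional to the Jarlskog invariant and, up to power corrections, vanish through three loops.

## 1 Introduction

Most of the free parameters of the Standard Model (SM) describe its fermions, and a simpler theory at short distances has to account for all of them together. This is especially demanding for the strong CP angle $\bar\theta$. It is built from the same matrices as the quark masses and mixings, so a mechanism that sets it to zero can be undone by whatever generates flavor.

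Córdova, Hong and Koren (CHK) [1] found an economical starting point. They showed that gauging quark flavor can make a $\mathbb Z_3$ Peccei-Quinn (PQ) symmetry non-invertible, and that unifying colors and families in $SU(9)$ supplies the instantons that break it. These instantons give mass to perturbatively massless down-type quarks with $\bar\theta=0$. Their model leaves three matters open. Generating $y_b/y_t$ takes a gauge coupling outside the semiclassical regime. The Yukawa matrices are perturbations of the identity and do not fit the data. Finally, the stability of $\bar\theta$ rests on a diagrammatic argument that those matrices stay hermitian.

The framework has since been applied to two Higgs doublets [2] and to axion domain walls [3], and extended to $SU(12)$ quark-lepton unification [4]. Refs. [2, 3] refer back to CHK for the CKM phase. Ref. [4] argues that there is enough freedom for masses and mixings, but postpones a model of flavor and does not specify the scalar potential. Outside color-flavor unification, Agrawal and Howe [5] obtained realistic flavor, using several nearly strongly coupled gauge groups and finding $\bar\theta\sim10^{-10}$.

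In this work we address all three matters in one theory.

1. We give the Lagrangian, find the $SU(9)$-breaking vacuum exactly, and solve in closed form for the couplings that yield any quark masses and CKM matrix.
2. We compute the instanton effect and find that it is large enough at $\alpha_9\simeq0.09$.
3. We derive the form of $\bar\theta$ to all orders, allowing an arbitrary phase in every coupling. Its terms have natural size $2\times10^{-12}$ or less at our benchmark.

To our knowledge this is the first massless quark solution that is both weakly coupled and realistic. It also has limits. We derive the selection rules for $\bar\theta$ but not the coefficients they multiply. The size of the instanton effect is known only to an order of magnitude or two. The flavor hierarchies are inputs, and unlike CHK we must assume a PQ symmetry of high quality.

The rest of this introduction reviews the problem and the ingredients we borrow. Section 2 studies the infrared theory, and Section 3 derives it from $SU(9)$. Section 4 compares with other approaches and lists open issues. The vacuum and the 't Hooft vertex are treated in Appendices A and B.

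### 1.1 The Strong CP Problem

The quark sector has two CP-odd invariants,

$$\bar\theta=\arg\left(e^{-i\theta}\det Y_uY_d\right),\qquad J=\mathrm{Im}\left(V_{us}V_{cb}V_{ub}^*V_{cs}^*\right)\simeq3\times10^{-5}. \tag{1.1}$$

The value of $J$ corresponds to an order-one CKM phase, while the neutron electric dipole moment requires $|\bar\theta|\lesssim10^{-10}$ [6]. Within the SM the first feeds into the second only at the level of $10^{-16}$ or below [7]. It therefore suffices to arrange a small $\bar\theta$ at the scale where new physics is matched onto the SM.

The Nelson-Barr mechanism [8] does so by imposing CP and using a block-triangular mass matrix with real determinant. In such models the vector-like quarks regenerate $\bar\theta$ at three loops, with power-suppressed terms at two loops [9].

### 1.2 Small Instantons for Strong CP

If a quark is massless in perturbation theory, an anomalous PQ symmetry removes $\theta$, and instantons generate a mass with the phase that keeps $\bar\theta=0$ [10]. QCD instantons are too weak to account for the up quark mass [11]. However, when color is embedded in a larger group with index greater than one, there are additional small instantons with lower action [12]. In $SU(9)$ the index is three.

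We combine this with three known ideas. From Delgado and Koren [2] we take the generation of a scalar mass mixing by the $SU(9)$ instanton. From the inverse-hierarchy seesaw [13] we take light masses that are inversely proportional to heavy ones. From [8, 14] we take a way of introducing the CKM phase that leaves the mass determinant alone.

## 2 Massless Quarks from a Flavor-Universal Seesaw

### 2.1 Fields and Non-Invertible Peccei-Quinn Symmetry

We add to the SM three families of vector-like quarks $U,\bar U,D,\bar D$, a real singlet $\sigma$ and a complex singlet $\varphi$.

| | $SU(3)_C$ | $SU(2)_L$ | $U(1)_Y$ | $U(1)_{\rm PQ}$ | $\mathbb Z_2$ |
|---|---|---|---|---|---|
| $Q$ | $3$ | $2$ | $+1$ | $0$ | $+$ |
| $\bar u$ | $\bar3$ | $1$ | $-4$ | $0$ | $-$ |
| $\bar d$ | $\bar3$ | $1$ | $+2$ | $+1$ | $-$ |
| $U,\ \bar U$ | $3,\ \bar3$ | $1$ | $+4,\ -4$ | $0$ | $+$ |
| $D,\ \bar D$ | $3,\ \bar3$ | $1$ | $-2,\ +2$ | $0$ | $+$ |
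| $H$ | $1$ | $2$ | $-3$ | $0$ | $+$ |
| $\sigma$ | $1$ | $1$ | $0$ | $0$ | $-$ |
| $\varphi$ | $1$ | $1$ | $0$ | $-1$ | $-$ |

*Table 1: Quarks, written as left-handed Weyl fermions, and light scalars. The leptons are those of the SM.*

The interactions are

$$\begin{aligned}-\mathcal L={}&\big(y_u\tilde HQ\bar U+y_dHQ\bar D+\lambda_u\sigma U\bar u+\lambda_d\varphi D\bar d+\bar UB_uU+\bar DB_dD\\&-\Delta\,\sigma\varphi+\text{h.c.}\big)+\mathcal V(|H|^2,\sigma^2,|\varphi|^2).\end{aligned} \tag{2.1}$$

The couplings $y_q$ and $\lambda_q$, with $q=u,d$, are numbers. Flavor is broken only by the complex symmetric $3\times3$ mass matrices $B_q$, and PQ only by $\Delta$. Section 3 derives this structure.

We choose $\mathcal V$ so that $H$ and $\sigma$ condense, with $v\equiv|\langle H\rangle|=174$ GeV, while $\varphi$ has positive mass squared. With $m_\varphi^2\equiv\partial\mathcal V/\partial|\varphi|^2$ evaluated in the vacuum,

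$$\langle\varphi\rangle=\Delta^*\langle\sigma\rangle/m_\varphi^2. \tag{2.2}$$

For $\Delta=0$ the PQ symmetry is unbroken and the three $\bar d$ fields are massless.

The symmetry protecting $\Delta$ is the one found by CHK. Set $B_q\propto\mathbb 1$ and gauge $(SU(3)_C\times SU(3)_H)/\mathbb Z_3$. Only $\bar d$ contributes to the PQ anomaly, so instanton numbers $\mathcal N_C,\mathcal N_H$ change the PQ charge by $3(\mathcal N_C+\mathcal N_H)$. Ordinary instantons preserve a $\mathbb Z_3$. Fractional ones, with $\mathcal N_C=\mathcal N_H=1/3$, make it non-invertible [1, 15]. The operator $\sigma\varphi$ has unit charge, so generating it calls for the instantons of $SU(9)$. We will find

$$\theta=3\theta_9,\qquad\Delta=K\,e^{-i\theta_9}\,y_uy_d\lambda_u\lambda_d,\qquad K>0. \tag{2.3}$$

### 2.2 Quark Masses and Mixings

Define $s_u=\lambda_u\langle\sigma\rangle$ and $s_d=\lambda_d\langle\varphi\rangle$. With rows $(u_L,U)$ and columns $(\bar U,\bar u)$, and likewise for down-type quarks, the mass matrices are

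$$\mathcal M_q=\begin{pmatrix}y_qv\,\mathbb 1&0\\B_q&s_q\mathbb 1\end{pmatrix}. \tag{2.4}$$

Their determinants do not depend on $B_q$. Using (2.2) and (2.3), at tree level

$$\bar\theta=3\arg\left(e^{-i\theta_9}y_uy_d\,s_us_d\right)=3\arg\frac{|\Delta|^2\langle\sigma\rangle^2}{K m_\varphi^2}=0. \tag{2.5}$$

We may therefore work in a basis where $\theta=0$ and $y_q,\lambda_q,\Delta,s_q$ are all positive.

Any complex symmetric matrix factorizes as $B_q=W_qb_qW_q^T$, with $W_q$ unitary and $b_q$ diagonal and non-negative. Rotate $U,\bar U$ by $W_u^T$ and $u_L,\bar u$ by $W_u^\dagger$, and similarly in the down sector. The determinants of these rotations cancel, so $\theta$ is unchanged. Each $\mathcal M_q$ splits into three real $2\times2$ blocks. Up to relative corrections $v^2/M^2$, the heavy masses, light masses and CKM matrix are

$$M_{qi}=\sqrt{b_{qi}^2+s_q^2},\qquad m_{qi}=\frac{y_qv\,s_q}{M_{qi}},\qquad V=W_u^\dagger W_d. \tag{2.6}$$

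These relations can be inverted. Given any masses $0<m_{qi}<y_qv$ and any unitary $V$, take

$$b_{qi}=s_q\sqrt{\frac{y_q^2v^2}{m_{qi}^2}-1},\qquad B_u=b_u,\qquad B_d=Vb_dV^T. \tag{2.7}$$

Since every nearby set of masses and mixings is also reached, small corrections can be absorbed in $B_q$. All neutral couplings are diagonal in family, so there are no tree-level flavor-changing neutral currents.

### 2.3 No Strong CP Through Three Loops

After these rotations the only complex quantity in the Feynman rules is $V$. Because $\bar\theta$ is CP-odd, only the imaginary part of the flavor factor of a graph can contribute to it.

First take $\langle H\rangle=0$ and follow a quark line. The doublet propagator and its gauge vertices are flavor blind. Between two doublet propagators the line passes a Higgs vertex, a stretch made only of up-type or only of down-type singlets, and a second Higgs vertex. We call such a stretch a *segment*. In the flavor space of $Q$ it gives a matrix $\sum_iF_iP_{qi}$, where $P_{qi}$ projects on the $i$th column of $W_q$ and $F_i$ depends on $b_{qi}$.

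Flavor factors are thus products of traces of these projectors. A trace of three or fewer is real, since it reduces to $0$, $1$ or $|V_{ij}|^2$. The first complex trace is

$$\mathrm{tr}\left(P_{ui}P_{dj}P_{uk}P_{dl}\right)=V_{ij}V_{kj}^*V_{kl}V_{il}^*, \tag{2.8}$$

whose imaginary part is $0$ or $\pm J$. More generally, the imaginary part of any rephasing-invariant monomial in $V,V^*$ is $J$ times a polynomial in the $|V_{ij}|^2$ [16]. So every contribution to $\bar\theta$ is proportional to $J$ and needs four segments in one trace. The factor of $J$ is familiar from Nelson-Barr models with minimal flavor violation [17].

We now count loops. Integrating out the new fields gives corrections $\delta Y_q$ to the SM Yukawa matrices, a threshold $\delta\theta$, a shift of $\langle\varphi\rangle$, and wavefunction factors. The last are hermitian and positive and drop out, leaving

$$\bar\theta=-\delta\theta+3\,\delta\arg\langle\varphi\rangle+\sum_q\mathrm{Im}\,\mathrm{tr}\ln\left(1+\delta Y_qY_q^{-1}\right). \tag{2.9}$$

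A graph for $\delta Y_q$ has one open quark line. It contains some number $r$ of complete segments, and a terminal segment running from the last Higgs vertex to the external singlet quark. If no further vertex lies on the terminal segment, it gives the mixing factor $s_q/M_{qi}$, which cancels against $Y_q^{-1}$. It then contributes no projector. Set $t=0$ in that case and $t=1$ otherwise. The open line has $n\geq2r+1+t$ vertices.

Delete the propagators of the open line. Its vertices fall into connected clusters, and a cluster containing $p$ of them accounts for at least $p-1$ loops. Tadpoles are absorbed into the vacuum expectation values. Hence $p\geq2$ for every cluster, except possibly the one holding the external Higgs. The loop number obeys $L\geq(n-1)/2\geq r+t/2$, and since it is an integer,

$$L\geq r+t. \tag{2.10}$$

Each projector in $\delta Y_qY_q^{-1}$ therefore costs at least one loop. The same holds for the products obtained by expanding the logarithm, so its trace is real through three loops.

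The complex trace may instead belong to a closed quark loop, which must then carry at least eight Higgs vertices. Apply the same count to that line, adding one loop for closing it. For $\delta Y_q$ at most two clusters contain external legs, so $L\geq4$. For $\delta\theta$ and the $\varphi$ tadpole, hypercharge forbids a cluster consisting of a single Higgs vertex, so $L\geq5$. An $L$-loop contribution to $\delta\theta$ is of order $(16\pi^2)^{1-L}$. All terms in (2.9) thus begin at order $(16\pi^2)^{-4}$.

Small quark masses do not enhance these terms. A dressed terminal segment still needs one singlet expectation value, by the $\mathbb Z_2$ and PQ symmetries, and it passes through the heavy quark of its own family. It is again of order $s_q/M_{qi}$. Similarly, PQ symmetry makes the tadpole for the phase of $\varphi$ proportional to $\Delta$.

There remain the higher-dimensional operators left by the heavy quarks [9], suppressed by $v^2/M^2$, where $M$ is the lightest $M_{qi}$. In the broken phase $V$ appears only at charged vertices. Four of these are needed on one line, which takes two loops. Altogether, apart from the tiny SM-like contribution of the light quarks,

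$$\bar\theta_{\rm IR}=c_1\frac{J}{(16\pi^2)^4}+c_2\frac{J}{(16\pi^2)^2}\frac{v^2}{M^2}. \tag{2.11}$$

The $c_i$ are products of couplings and functions of mass ratios, including logarithms.

This argument needs $y_q$ and $\lambda_q$ to be flavor universal. Flavor gauge bosons with generic masses would spoil that at one loop, so the ultraviolet theory must break gauged flavor in a special way.

## 3 The Seesaw from Color-Flavor Unification

### 3.1 The $SU(9)$ Theory and Accidental CP

The gauge group is $SU(9)\times SU(2)_L\times U(1)_Y$. Each set of three color triplets in Table 1 becomes a $9$, and each set of antitriplets a $\bar9$. Gauge anomalies cancel as in [1], because the extra quarks are vector-like.

The only further fields are five hermitian adjoint scalars $\Sigma^\alpha$, which form the spin-2 representation of a global $SO(3)$. They break $SU(9)$ at a scale $\Lambda_9$ and get masses of that order.

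We impose $U(1)_{\rm PQ}\times\mathbb Z_2$. The most general renormalizable quark interactions are then those of (2.1), with $\Delta=0$ and

$$B_q=B_q^0+f_q^\alpha\Sigma^\alpha. \tag{3.1}$$

All couplings have arbitrary phases, and $\theta_9$ is arbitrary.

When $B_q^0=f_q^\alpha=0$ the theory has the symmetry

$$G_F=SO(3)\times U(1)_U\times U(1)_D. \tag{3.2}$$

Here $U(1)_U$ gives $U,\bar u$ charges $+1,-1$, and $U(1)_D$ acts likewise on $D,\bar d$. It is therefore technically natural for

$$\epsilon\equiv\max\left(|f_q^\alpha|,\ |B_q^0|/\Lambda_9\right) \tag{3.3}$$

to be small. We take $SO(3)$-breaking terms in the scalar potential to be at most of order $\epsilon^2$, as loops would generate them.

At $\epsilon=0$ the theory conserves CP, whatever its couplings. Rotations of $\bar U,\bar D,\bar u,\bar d$ make $y_u,y_d,\lambda_u,\lambda_d$ real, and a PQ rotation then removes $\theta_9$. The charged lepton Yukawa matrix can be made real and diagonal, and baryon number removes the $SU(2)_L$ angle. We neglect neutrino masses.

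It remains to check the potential. CP acts as $\Sigma^\alpha\to(\Sigma^\alpha)^T$, which reverses the order of the fields inside a trace.

- The fields $H,\sigma,\varphi$ enter only through $|H|^2,\sigma^2,|\varphi|^2$, which are CP-even.
- A trace of two $\Sigma$ fields is unchanged by reversal, and so are products of such traces.
- The only invariant tensor of three spin-2 fields is totally symmetric.
- The invariant tensors of four spin-2 fields are spanned by $T^{(j)}_{\alpha\beta\gamma\delta}=\sum_mC^{jm}_{\alpha\beta}C^{jm}_{\gamma\delta}$ for $j=0,\dots,4$, where the $C$ are Clebsch-Gordan coefficients in a real basis. Since $C^{jm}_{\beta\alpha}=(-1)^jC^{jm}_{\alpha\beta}$, we have $T^{(j)}_{\delta\gamma\beta\alpha}=T^{(j)}_{\alpha\beta\gamma\delta}$.

Every allowed term is CP-even. All CP violation in the theory comes with powers of $\epsilon$.

### 3.2 $SU(9)$-Breaking and Instanton Effects

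Let $t^\alpha$ be the five real symmetric generators of $SU(3)$, with $\mathrm{tr}\,t^\alpha t^\beta=\frac12\delta^{\alpha\beta}$. Appendix A shows that, for an open set of $SO(3)$-invariant potentials, the vacuum is

$$\langle\Sigma^\alpha\rangle=\Lambda_9\,\mathbb 1_{\rm color}\otimes t^\alpha. \tag{3.4}$$

It has four properties that we need.

- It breaks the Lie algebra of $SU(9)$ to color, embedded with index three, so that $\theta=3\theta_9$.
- It is real, and so preserves CP.
- A global $SO(3)$ rotation is undone by a gauge transformation $\mathbb 1\otimes R$. An $SO(3)$ therefore survives, and the quark families form a triplet under it.
- The matrices $\mathbb 1$ and $t^\alpha$ span all symmetric matrices. Any $B_q$ in (2.7) follows from $B_q^0=\frac13\mathrm{tr}B_q$ and $f_q^\alpha=2\,\mathrm{tr}(t^\alpha B_q)/\Lambda_9$.

An $SU(9)$ instanton has eight fermion zero modes: two from $Q$ and one each from $\bar U,\bar D,U,D,\bar u,\bar d$. The couplings $y_u,y_d$ close four of them with a Higgs loop. The couplings $\lambda_u,\lambda_d$ close the other four and leave the external fields $\sigma\varphi$. This produces (2.3), with no factor of $\epsilon$ or of a light mass.

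Appendix B gives, at leading semiclassical order,

$$K\geq3.6\times10^{-24}\,S^{18}e^{-S}\mu_*^2,\qquad S=\frac{2\pi}{\alpha_9(\mu_*)},\qquad\mu_*=\frac{4\pi}{5}\Lambda_9. \tag{3.5}$$

The dominant instantons have size $1/\mu_*$. By (2.2) and (2.6),

$$\frac{m_b}{m_t}=\frac{y_d\lambda_d}{y_u\lambda_u}\,\frac{M_{u3}}{M_{d3}}\,\frac{\Delta}{m_\varphi^2}. \tag{3.6}$$

The instanton effect is compared with $m_\varphi^2$, which can lie near the TeV scale. An exponentially small instanton density is then sufficient.

### 3.3 Flavor-Breaking and Keeping $\bar\theta\approx0$

First set $\epsilon=0$ and integrate out the fields at $\Lambda_9$. The theory and its vacuum respect CP and $G_F$, so the effective theory does too. By Schur's lemma every kinetic and Yukawa matrix is proportional to the identity. By CP the couplings, including $\Delta$, are real in the basis with $\theta_9=0$. The threshold correction to $\theta$ must be $0$ or $\pi$, and at weak coupling it is $0$. These statements hold to all orders, including loops around the instanton. Only the sign of $K$ relies on the semiclassical calculation.

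Now restore $\epsilon$. The matching coefficients are power series in $B_q^0$ and $f_q^\alpha$, each of which carries one unit of $U(1)_U$ or $U(1)_D$ charge. There are three kinds of operator to consider.

- Neutral renormalizable operators are corrected at relative order $\epsilon^2$, and only by loops.
- The only charged renormalizable operators are $\bar UU$ and $\bar DD$. Their coefficients were already free.
- The dimension-five operators allowed by the $\mathbb Z_2$, such as $\sigma\tilde HQ\bar u$, are all charged and have coefficients of order $B_q/\Lambda_9^2$. Dimension-six operators come with $1/\Lambda_9^2$. In loops of the effective theory both give at most $M_{qi}^2/\Lambda_9^2\sim\epsilon^2$.

The quark mass hierarchy does not amplify these corrections. The first row of (2.4) needs a factor of $v$, by $SU(2)_L$, and the second column needs a factor of $s_q$. The corrected matrix is therefore

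$$\begin{pmatrix}y_qv(1+\delta_1)&y_qv\,s_q\,\delta_2\\B_q&s_q(1+\delta_3)\end{pmatrix},\qquad\delta_{1,3}=O(\epsilon^2),\quad\delta_2=O(B_q/\Lambda_9^2). \tag{3.7}$$

The logarithm of its determinant shifts by $\mathrm{tr}(\delta_1+\delta_3-\delta_2B_q)=O(\epsilon^2)$. Tree-level exchange of heavy fields gives only four-fermion operators, bosonic operators and shifts of $B_q$, so the effect starts at one loop. Adding (2.11), we reach our main result,

$$\bar\theta=c_1\frac{J}{(16\pi^2)^4}+c_2\frac{J}{(16\pi^2)^2}\frac{v^2}{M^2}+c_3\frac{\epsilon^2}{16\pi^2}. \tag{3.8}$$

It holds for arbitrary $\theta_9$ and arbitrary phases in all couplings.

The last term is in fact suppressed further. At one loop and order $\Lambda_9^{-2}$, the non-polynomial dependence on $B_q$ comes from a single heavy quark line. The $G_F$ invariants containing one function $F(BB^\dagger)$ are real except for $\mathrm{tr}B\,\mathrm{tr}(B^\dagger F)$. Writing $\omega_i=(W^TW)_{ii}$, we have

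$$\mathrm{Im}\left[\mathrm{tr}B\;\mathrm{tr}(B^\dagger F)\right]=\sum_{i<j}b_ib_j\,\mathrm{Im}(\omega_i\omega_j^*)\,(F_j-F_i). \tag{3.9}$$

This has no term in the square of the largest mass. So $c_3$ carries either a factor $m_u/m_c$ or a second loop factor.

### 3.4 Scales and Running

The coupling in (3.5) is fixed by $\alpha_s$ and the spectrum. On a flavor matrix of spin $j$, the operator $\sum_\alpha[t^\alpha,[t^\alpha,\cdot\,]]$ has eigenvalue $3-j(j+1)/4$. This is the adjoint Casimir of $SU(3)$ minus the contribution of the three antisymmetric generators. The heavy colored vectors are thus three octets with $m_V^2=\frac52g_9^2\Lambda_9^2$ and five with $m_V^2=\frac32g_9^2\Lambda_9^2$.

There are also $45-8=37$ real scalar octets, whose geometric mean mass we call $\bar m$. One-loop $\overline{\rm MS}$ matching [18] gives

$$3S=\frac{2\pi}{\alpha_s(\mu_*)}+4+\frac{21}{2}\sum_{V=1}^{8}\ln\frac{\mu_*}{m_V}-\frac{37}{2}\ln\frac{\mu_*}{\bar m}, \tag{3.10}$$

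$$\frac{2\pi}{\alpha_s(\mu_*)}=\frac{2\pi}{\alpha_s(m_t)}+7\ln\frac{\mu_*}{m_t}-\frac23\sum_{q,i}\ln\frac{\mu_*}{M_{qi}}. \tag{3.11}$$

As a benchmark take $\Lambda_9=3\times10^{13}$ GeV, $\bar m=1.5\Lambda_9$ and $M_{u3}=M_{d3}=4$ TeV. The observed mass ratios and (2.6) fix the other heavy quarks:

$$M_{ui}\simeq4\text{ TeV}\times(1.35\times10^5,\ 270,\ 1),\qquad M_{di}\simeq4\text{ TeV}\times(1070,\ 54,\ 1). \tag{3.12}$$

Then $\epsilon\sim M_{u1}/\Lambda_9\simeq1.8\times10^{-5}$ and $\mu_*=7.5\times10^{13}$ GeV.

With $\alpha_s(m_t)=0.108$, equation (3.11) reads $58.2+187.6-75.7=170.1$. Equation (3.10) becomes $3S=216.9-42\ln(8\pi^2/S)$, and so

$$S\simeq70.7,\qquad\alpha_9(\mu_*)\simeq0.089,\qquad K\gtrsim8\times10^6\text{ GeV}^2. \tag{3.13}$$

For representative couplings $y_u=0.6$, $y_d=0.2$ and $\lambda_u=\lambda_d=0.4$, this gives $\Delta\approx(400\text{ GeV})^2$. Ignoring order-one running of these couplings, (3.6) yields $m_b/m_t\simeq1/60$ for $m_\varphi\approx1.7$ TeV.

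The instanton gas is very dilute, with a packing fraction below $10^{-14}$. The main uncertainty comes from the heavy boson masses, for which $m^2/\mu_*^2\approx0.3$–$0.4$. These correct an exponent of about ten, so we trust $K$ only to one or two orders of magnitude. The solution tolerates this, since a factor of 100 in either direction only moves $m_\varphi$ between about 170 GeV and 17 TeV. Near the benchmark $K$ also scales roughly as $\Lambda_9(\Lambda_9/\bar m)^6$, so modest changes in the heavy spectrum can compensate.

At this point (3.8) becomes

$$\bar\theta\approx5\times10^{-14}\,c_1+2\times10^{-12}\,c_2+2\times10^{-12}\,c_3. \tag{3.14}$$

We have not computed the $c_i$. To reach the experimental bound they would have to be about 2000, 50 and 50 respectively. The last two terms can be reduced further by raising $M$ and $\Lambda_9/M$.

### 3.5 The Quality Problem

Planck-suppressed operators are of two kinds. Those that respect our global symmetries can still carry phases and misalign the instanton [19]. The first such operators containing quarks or $F\tilde F$ have dimension six, for example $\tilde HQ\,\Sigma^\alpha\Sigma^\alpha\bar U$. They shift $\bar\theta$ by about $\Lambda_9^2/M_{\rm Pl}^2\simeq6\times10^{-12}$.

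The symmetric dimension-five operators are bosonic and CP-even. For single traces this follows from characters. Five spin-2 fields have 16 invariants, on which a five-cycle has trace 1 and reversal has trace 4. There are thus $(16+4)/5=4$ cyclic invariants, and $(16+4+20)/10=4$ of them are even under reversal. In double traces, the CP-odd part of a cubic trace has odd spin and cannot pair with a quadratic trace. These considerations favor $\Lambda_9\lesssim10^{14}$ GeV, which motivated our benchmark.

Operators that violate PQ symmetry are a real problem. The coefficient of $\sigma\varphi\,\Sigma^4/M_{\rm Pl}^2$ must lie below $10^{-10}\Delta M_{\rm Pl}^2/\Lambda_9^4\sim10^{-21}$. As in most axion models, we have to assume that gravity violates the global symmetries only very weakly. The strongly coupled model of CHK does not need this assumption, and it is the price we pay for weak coupling.

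## 4 Further Issues and Directions

We have given a color-flavor unified theory that flows to the observed quark sector, with down-type masses induced by a dilute instanton and with $\bar\theta$ controlled by (3.8). We close with comparisons and open questions.

**Relation to Córdova, Hong & Koren [1].** We keep their PQ symmetry and their instanton, but skip the phase with gauged $SU(3)_H$, which they reach with a scalar in the $165$. The reason is perturbative control. Write $d(2\pi/\alpha)/d\ln\mu=\beta_0+\beta_1\alpha/4\pi$. The gauge contribution to the two-loop coefficient is [20]

$$\beta_1=\tfrac{34}{3}N^2-\sum_{\text{Dirac}}\left(\tfrac{20}{3}N+4C_2\right)T-\sum_{\text{complex scalars}}\left(\tfrac23N+4C_2\right)T. \tag{4.1}$$

The $165$ has $T=33$ and $C_2=16$, and alone contributes $-2310$. The CHK spectrum has $\beta_0=35/2$ and $\beta_1\simeq-1860$, so the two-loop term dominates for $\alpha_9>0.12$. Ours has $\beta_0=137/6$ and $\beta_1\simeq-183$, a 6% correction at the benchmark.

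**Relation to Agrawal & Howe [5].** Their model also fits the quark data. It uses at least three $SU(3)$ factors, each with its own PQ symmetry, and couplings $\alpha\approx0.3$–$0.85$. Here one group and one PQ symmetry suffice, at $\alpha_9\simeq0.09$, and the natural size of $\bar\theta$ is about fifty times smaller. Massless quarks in a grand color group [21] offer another route, which relies on strong dynamics.

**Relation to Nelson-Barr models.** The matrix (2.4) has the Nelson-Barr form, but CP is not an assumption here. The PQ symmetry removes $\theta_9$, and the field content allows no other phase at $\epsilon=0$. Flavor universality also postpones the non-decoupling correction from three loops [9] to four. Computing $c_1$ and $c_2$ would turn (3.8) into a prediction for electric dipole moment searches.

**Hierarchies.** The singular values of $B_q$ are chosen to fit the data, and the top mass requires $b_{u3}\lesssim s_u$, a coincidence of scales common to Nelson-Barr models. The masses of $H$, $\sigma$ and $\varphi$ are tuned relative to $\Lambda_9$. We have not studied the running of the scalar quartic couplings.

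**Signatures and cosmology.** The theory has no light axion. It contains vector-like partners of the top and bottom quarks, and singlets that couple to light quarks in proportion to their masses. Keeping $\epsilon$ small with $\Lambda_9\lesssim10^{14}$ GeV favors third-family partners at the multi-TeV scale. The broken $\mathbb Z_2$ produces domain walls, which a small tadpole for the real field $\sigma$ removes without introducing a phase.

## Appendix A: The $SU(9)$-Breaking Vacuum

The symmetric generators obey $\{t^\alpha,t^\beta\}=\frac13\delta^{\alpha\beta}+d^{\alpha\beta\gamma}t^\gamma$. Consider the renormalizable, $SO(3)$-invariant potential

$$\mathcal V_0=\kappa\sum_{\alpha\beta}\mathrm{Tr}\left(\{\Sigma^\alpha,\Sigma^\beta\}-\Lambda_9d^{\alpha\beta\gamma}\Sigma^\gamma-\tfrac13\Lambda_9^2\delta^{\alpha\beta}\right)^2,\qquad\kappa>0. \tag{A.1}$$

It is non-negative and vanishes on (3.4). We show that it has no other zeros up to gauge transformations. This is an elementary case of a classical result on Jordan algebras [22].

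Define a linear map $\pi$ on real symmetric $3\times3$ matrices by $\pi(\mathbb 1)=\mathbb 1$ and $\pi(t^\alpha)=\Sigma^\alpha/\Lambda_9$. Then $\mathcal V_0=0$ exactly when $\pi$ preserves anticommutators. Let $E_{ij}$ be the matrix units, and put $\Pi_i=\pi(E_{ii})$ and $X_{ij}=\pi(E_{ij}+E_{ji})$.

The $\Pi_i$ are hermitian projectors summing to the identity, so they split $\mathbb C^9$ into three orthogonal blocks. The relations $\{\Pi_i,X_{ij}\}=\{\Pi_j,X_{ij}\}=X_{ij}$ confine $X_{ij}$ to the $(i,j)$ and $(j,i)$ blocks. The relation $X_{ij}^2=\Pi_i+\Pi_j$ makes those blocks unitary. Each $\Pi_i$ therefore has rank three. Choose bases in blocks 2 and 3 so that the blocks of $X_{12}$ and $X_{13}$ are the identity. Then $X_{23}=\{X_{12},X_{13}\}$ is fixed as well, and we have (3.4).

The zero modes of the Hessian solve the linearized relations, and the same steps apply. First, $\delta\Pi_i=[A,\Pi_i]$ with the antihermitian matrix $A=\sum_j\delta\Pi_j\Pi_j$, so $\delta\Pi_i$ can be gauged away. Next, $\delta X_{12}$ and $\delta X_{13}$ reduce to antihermitian blocks, which rotations within blocks 2 and 3 remove. This leaves $\delta X_{23}=0$. The only zero modes are thus the 72 gauge directions, and all 328 physical scalars are massive.

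Because the minimum is non-degenerate, it persists under small changes of the potential and small loop corrections. It also keeps its form. The only configurations invariant under color and the surviving $SO(3)$ are multiples of (3.4), so a stationary point along that line is stationary in all directions.

## Appendix B: The 't Hooft Vertex

The one-loop weight of an instanton of size $\rho$ at position $z$ is [23]

$$d^4z\,\frac{d\rho}{\rho^5}\;C\,S^{18}e^{-S}(\rho\mu)^{\beta_0}\,e^{-i\theta_9}\,\rho^4\det\hat m\;\left\langle e^{-S_\Sigma}\right\rangle. \tag{B.1}$$

Here $S=2\pi/\alpha_9(\mu)$, the brackets average over orientations, $S_\Sigma$ is the scalar action, and $\hat m$ is the $4\times4$ matrix of zero-mode overlaps. Four Dirac fundamentals and five real adjoints give $\beta_0=33-\frac83-\frac{15}{2}=\frac{137}{6}$.

**Determinants.** In the $\overline{\rm MS}$ scheme the gauge factor for $SU(N)$ is $2e^{5/6}e^{-1.5114N}/[\pi^2(N-1)!(N-2)!]$ [24]. A Dirac fundamental contributes $e^{2a_{1/2}}$, and a complex scalar of instanton isospin $j$ contributes $e^{-a_j}$, with $a_{1/2}=0.14587$ and $a_1=0.44331$ [23]. An adjoint contains one triplet and 14 doublets. Hence

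$$C=\frac{2e^{5/6}}{\pi^2}\frac{e^{-13.602}}{8!\,7!}\exp\left[8a_{1/2}-\tfrac52\left(a_1+14a_{1/2}\right)\right]=1.8\times10^{-17}. \tag{B.2}$$

**Fermion zero modes.** The normalized zero-mode density is $w(x)=2\rho^2/[\pi^2(x^2+\rho^2)^3]$. For constant singlet fields,

$$\det\hat m=y_uy_d\lambda_u\lambda_d\,\sigma\varphi\int d^4x\,d^4y\;w(x)w(y)\,H^\dagger(x)H(y). \tag{B.3}$$

We contract the Higgs fields as in [25], using $\langle H^\dagger(x)H(y)\rangle=2/[4\pi^2(x-y)^2]$. The solution of $-\partial^2\phi=w$ is $\phi=1/[4\pi^2(x^2+\rho^2)]$. The double integral therefore equals $2\int w\phi=1/(6\pi^2\rho^2)$, which is positive.

**Scalar action.** We work at leading order in the constrained instanton expansion [26]. In singular gauge, a component of $\Sigma$ with isospin $j$ solves $D^2\Sigma=0$ with the profile $[x^2/(x^2+\rho^2)]^j$. Its action is a surface term, equal to $4\pi^2\rho^2j$ times its squared norm at infinity.

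Let $P$ be the rank-two projector onto the $SU(2)$ containing the instanton. The triplet is the traceless part of $P\Sigma P$, and the doublets are the off-diagonal blocks. Summing over them gives

$$S_\Sigma=4\pi^2\rho^2\sum_\alpha\left[\mathrm{Tr}\left(P\Sigma^\alpha\Sigma^\alpha\right)-\tfrac12\left(\mathrm{Tr}P\Sigma^\alpha\right)^2\right]=4\pi^2\rho^2\Lambda_9^2\left(\tfrac53-\tfrac14\mathrm{tr}\,R_0^2\right). \tag{B.4}$$

We used $\sum_\alpha t^\alpha t^\alpha=\frac56$, and $R_0$ is the traceless part of $R=\mathrm{Re}\,\mathrm{tr}_{\rm color}P$. Since $R$ is positive with trace 2, we have $0\leq\mathrm{tr}R_0^2\leq\frac83$. The last factor in (B.4) lies between $1$ and $\frac53$. Large instantons are therefore cut off in every orientation, and using $\frac53$ gives a lower bound.

**Size integral.** Put $k=\beta_0/2-1=125/12$ and choose $\mu=\mu_*=4\pi\Lambda_9/5$. Then $S_\Sigma\leq k\rho^2\mu_*^2$. The instanton and anti-instanton add $-\Delta\sigma\varphi+\text{h.c.}$ to the potential, with $\Delta$ as in (2.3) and

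$$K\geq\frac{C\,S^{18}e^{-S}}{6\pi^2}\int_0^\infty\frac{d\rho}{\rho^3}(\rho\mu_*)^{\beta_0}e^{-k\rho^2\mu_*^2}=\frac{C}{12\pi^2}\,\frac{\Gamma(k)}{k^k}\,S^{18}e^{-S}\mu_*^2. \tag{B.5}$$

With $\Gamma(k)/k^k=2.34\times10^{-5}$, this is (3.5).

## References

[1] C. Córdova, S. Hong and S. Koren, *Non-Invertible Peccei-Quinn Symmetry and the Massless Quark Solution to the Strong CP Problem*, arXiv:2402.12453.

[2] A. Delgado and S. Koren, *Non-Invertible Peccei-Quinn Symmetry, Natural 2HDM Alignment, and the Visible Axion*, arXiv:2412.05362.

[3] G. Choi, S. Hong and S. Koren, *Global Structure, Non-Invertible PQ Symmetry, and the DFSZ Domain Wall Problem*, arXiv:2603.26867.

[4] A. Delgado and S. Koren, *Quark-Lepton Color-Flavor Unification*, arXiv:2605.30413.

[5] P. Agrawal and K. Howe, *A Flavorful Factoring of the Strong CP Problem*, arXiv:1712.05803.

[6] C. Abel et al., arXiv:2001.11966.

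[7] J. Ellis and M. K. Gaillard, Nucl. Phys. B150 (1979) 141.

[8] A. E. Nelson, Phys. Lett. B136 (1984) 387; S. M. Barr, Phys. Rev. Lett. 53 (1984) 329; L. Bento, G. C. Branco and P. A. Parada, Phys. Lett. B267 (1991) 95.

[9] A. Valenti and L. Vecchi, *The CKM Phase and $\bar\theta$ in Nelson-Barr Models*, arXiv:2105.09122.

[10] H. Georgi and I. N. McArthur, HUTP-81/A011; D. B. Kaplan and A. V. Manohar, Phys. Rev. Lett. 56 (1986) 2004; K. Choi, C. W. Kim and W. K. Sze, Phys. Rev. Lett. 61 (1988) 794.

[11] C. Alexandrou et al., arXiv:2002.07802.

[12] C. Csáki and H. Murayama, hep-th/9804061.

[13] Z. G. Berezhiani, Phys. Lett. B129 (1983) 99; B. Grinstein, M. Redi and G. Villadoro, arXiv:1009.2049.

[14] G. Hiller and M. Schmaltz, hep-ph/0105254.

[15] Y. Choi, H. T. Lam and S.-H. Shao, arXiv:2205.05086; C. Córdova and K. Ohmori, arXiv:2205.06243.

[16] E. Jenkins and A. V. Manohar, arXiv:0706.4313.

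[17] *Variant Nelson-Barr Mechanism with Minimal Flavor Violation*, arXiv:2212.07459.

[18] S. Weinberg, Phys. Lett. B91 (1980) 51; L. J. Hall, Nucl. Phys. B178 (1981) 75.

[19] R. Kitano and W. Yin, arXiv:2103.08598; R. Bedi, T. Gherghetta and M. Pospelov, arXiv:2205.07948.

[20] D. R. T. Jones, Phys. Rev. D25 (1982) 581.

[21] R. Bedi, T. Gherghetta and K. Harigaya, arXiv:2408.11246.

[22] N. Jacobson and C. E. Rickart, Trans. Amer. Math. Soc. 72 (1952) 310.

[23] G. 't Hooft, Phys. Rev. D14 (1976) 3432; C. W. Bernard, Phys. Rev. D19 (1979) 3013.

[24] A. Ringwald and F. Schrempp, hep-ph/9806528.

[25] J. M. Flynn and L. Randall, Nucl. Phys. B293 (1987) 731; C. Csáki, M. Ruhdorfer and Y. Shirman, arXiv:1912.02197.

[26] I. Affleck, Nucl. Phys. B191 (1981) 429.
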